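\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{\tilde{V}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tp}{\tilde{\phi}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal Error Estimates for the Riccati Equation]{Optimal Error Estimates for the Riccati Equation with Real or Complex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best possible error estimate for an approximate solution of the Riccati equation with a complex potential, given a pointwise bound for its defect. The possible values of the exact solution fill a disk on the Riemann sphere, which is computed from two solutions of a real-linear equation. This disk is the limit of a nested sequence of invariant disks given by quadratures. In contrast to the estimates of Finster and Smoller, no sign conditions are needed. We also derive explicit two-sided bounds with sharp constants, describe the exact error region for real potentials, and obtain sharp error bounds for WKB solutions.
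\end{abstract}

\maketitle

\section{Introduction}
Approximate solutions of the one-dimensional Schr\"odinger equation, such as WKB and Airy functions, are easy to write down. It is harder to bound their error, especially if the potential is complex. The classical bounds are those of Olver~\cite{O1, O2}, who iterates a Volterra equation; for refinements see~\cite{Taylor, Smith}. A different approach is to enclose a solution of the associated Riccati equation in moving disks which the flow cannot leave. Such invariant disks were introduced for real potentials in~\cite{FSch, FKSY}. Finster and Smoller~\cite{FS1} extended them to complex potentials and arbitrary approximate solutions.

In their main theorem~\cite[Theorem~3.3]{FS1}, one prescribes the real part of the center~$m$ and the function~$W=R^2-(\im m)^2$, where~$R$ is the radius. The disks are then obtained by one integration. They are invariant provided that a certain denominator has no zeros and that a function called the determinator has the right sign. In the sequel~\cite{FS2}, which is to our knowledge the most refined form of the method, the sign condition is removed for disks which avoid the real axis (the $T$-method). For the other disks it is arranged by modifying the approximate solution (the $\kappa$-method). These results leave open whether every approximate solution gives rise to invariant disks, and how far the disks are from being optimal.

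Here we answer both questions. Theorem~\ref{thmexact} identifies the {\em exact} set of values which the solution can take, given a pointwise bound for the defect of the approximation. This set is always a disk on the Riemann sphere or the whole sphere. Theorem~\ref{thmnested} approximates it from outside by invariant disks which are computed by quadratures. Both theorems assume only that the data are integrable. The invariant disks of~\cite{FS1} are recovered for special data (Proposition~\ref{prpall}). In Section~\ref{secexpl} we give the first disk of the sequence in closed form, and we estimate the worst-case error from both sides. Section~\ref{secreal} determines the exact error region if only real potentials are allowed. Section~\ref{secwkb} gives sharp error bounds for WKB solutions.

Several of our tools are classical. Circles are described by Hermitian forms as in Weyl's limit circle theory, and the proof of Lemma~\ref{lemmainv} is a completion of squares familiar from robust control. That one should expect a disk is suggested by circular arithmetic~\cite{GH}, where sums and M\"obius images of disks are computed exactly. Antilinear eigenvalue problems are a standard tool for complex symmetric operators~\cite{PGP}; see~\cite{PS} for the related Hermitization of Schr\"odinger operators. Further credits are given where they apply.

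We use the following notation. Potentials are complex integrable functions on~$I=[x_0,x_1]$, and differential equations are understood almost everywhere. If~$\phi$ is a non-trivial solution of
\beq \label{schr}
\phi'' = V \phi \:,
\eeq
then~$y=\phi'/\phi$ satisfies the Riccati equation
\beq \label{ric}
y' = V-y^2 \:.
\eeq
We allow zeros of~$\phi$ by letting~$y$ take values in the Riemann sphere~$\hat{\C}$. A family of sets~$D(x) \subset \hat{\C}$ is {\em invariant} for~$V$ if~$y(x') \in D(x')$ implies~$y(x) \in D(x)$ for all~$x \geq x'$.

We fix an approximate potential~$\tV$, an integrable function~$\eps \geq 0$, and numbers~$m_0 \in \C$, $R_0 \geq 0$. A potential~$V$ is {\em admissible} if~$|V-\tV| \leq \eps$. The {\em error region} is
\beq \label{Ydef}
\Y(x) = \big\{ y(x) \::\: y \text{ solves~\eqref{ric} for an admissible~$V$, and } |y(x_0)-m_0| \leq R_0 \big\} \:.
\eeq
We denote by~$\tp$ the solution of
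\beq \label{approx}
\chi'' = \tV \chi
\eeq
with~$\tp(x_0)=1$ and~$\tp'(x_0)=m_0$, and set~$\ty=\tp'/\tp$. In applications one starts from~$V$ and an absolutely continuous approximate solution~$\ty$. One sets~$\tV=\ty'+\ty^2$ and takes for~$\eps$ the defect~$|V-\tV|$ or an upper bound for it. Any estimate which uses only these data must allow for every point of~$\Y(x)$. It is in this sense that our estimates are optimal. For one fixed~$V$, a better approximate solution may of course give smaller disks.

\section{The Error Region for Constant Data} \label{secconst}
We begin with a case which can be solved in closed form and which shows the mechanism. Let~$\tV$ and~$\eps>0$ be constant on~$[0,\infty)$, and assume that the closed disk of radius~$\eps$ around~$\tV$ does not meet~$(-\infty,0]$. Then we can define~$\alpha>0$, $m$ and~$R$ by
\[ 2\alpha^2 = \re \tV + \sqrt{|\tV|^2-\eps^2} \:, \qquad m = \alpha + \frac{i \im \tV}{2 \alpha} \:, \qquad R = \frac{\eps}{2\alpha} \:. \]
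These numbers satisfy~$m^2+R^2=\tV$ and~$2 \alpha R=\eps$. By~\cite[Lemma~3.1]{FS1}, or by Proposition~\ref{prpall} below, the fixed disk~$|y-m| \leq R$ is invariant for every admissible potential.

To see that this disk cannot be made smaller, consider the equation
\beq \label{anti}
\boxed{ \quad \psi'' = \tV \psi + \eps\, \overline{\psi} \:. \quad }
\eeq
It is linear over~$\R$, but not over~$\C$. Each of its solutions solves~\eqref{schr} for the admissible potential
\beq \label{worst}
V = \tV + \eps\, \overline{\psi}/\psi
\eeq
(at zeros of~$\psi$ we set~$V=\tV$). The real-linear map~$Y \psi = m \psi + R \overline{\psi}$ satisfies~$Y^2 \psi = \tV \psi + \eps \overline{\psi}$. Its trace~$2\alpha$ and its determinant~$|m|^2-R^2=(|\tV|^2-\eps^2)^{1/2}$ are positive, so that~$e^{-xY} \to 0$ as~$x \to \infty$. Let~$m_0$ be any point of the disk. The solutions of~\eqref{anti} with~$\psi'(0)=m_0 \psi(0)$ are
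\[ \psi(x) = \big( e^{xY} C_+ + e^{-xY} C_- \big) \psi(0) \:, \qquad C_\pm = \tfrac{1}{2}\, Y^{-1} (Y \pm m_0) \:. \]
Here~$C_+$ is invertible because~$|m+m_0| \geq 2|m|-R>R$. Thus for large~$x$ we can prescribe~$\psi(x)$ arbitrarily, and
\[ \psi'(x) = Y (1-F)(1+F)^{-1} \psi(x) \qquad \text{with} \qquad F = e^{-xY} C_- C_+^{-1} e^{-xY} \longrightarrow 0 \:. \]
Choosing~$\psi(x)=e^{i\varphi}$ gives~$\psi'/\psi = m+R e^{-2i\varphi}+o(1)$. Hence admissible solutions starting at~$m_0$ come arbitrarily close to every boundary point of the disk.

In the next section we show that the solutions of~\eqref{anti} trace out the boundary of the error region for arbitrary data and at every~$x$.

\section{Optimal Invariant Disk Estimates} \label{secmain}
We describe disks by Hermitian forms, which has the advantage that nothing special happens when a disk passes through~$\infty$. Let~$s \geq 0$ be a continuous function on~$I$. For~$x \in I$ and~$(p,q) \in \C^2$, let~$\chi$ be the solution of~\eqref{approx} with~$\chi(x)=p$ and~$\chi'(x)=q$. We set
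\begin{align}
H^s_x(p,q) &= |\chi'(x_0)-m_0 \chi(x_0)|^2 - R_0^2\, |\chi(x_0)|^2 - 2 \int_{x_0}^x \eps s\, |\chi|^2 \:, \label{Hdef} \\
D^s(x) &= \big\{ q/p \in \hat{\C} \::\: (p,q) \neq 0,\; H^s_x(p,q) \leq 0 \big\} \:. \label{Ddef}
\end{align}
Then~$D^s(x_0)$ is the initial disk in~\eqref{Ydef}. The set~$D^s(x)$ contains~$\ty(x)$ and increases with~$s$. Along a fixed solution of~\eqref{approx}, the form~$H^s_x$ is non-increasing in~$x$. We write
\beq \label{abc}
H^s_x(p,q) = a\, |q|^2 - 2 \re \big( \overline{b}\, q\, \overline{p} \big) + c\, |p|^2 \:, \qquad \Delta = |b|^2-ac \:,
\eeq
with real~$a$ and~$c$, so that
\beq \label{square}
a\, H^s_x(p,q) = |aq-bp|^2 - \Delta\, |p|^2 \:.
\eeq
If~$a>0$, then~$D^s(x)$ is the disk with center~$b/a$ and radius~$\sqrt{\Delta}/a$. If~$a \leq 0$, it contains~$\infty$.

Differentiating~\eqref{Hdef} along the solutions of~\eqref{approx} and comparing coefficients gives
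\beq \label{sys}
a' = 2 \re b \:, \qquad b' = \tV a + c \:, \qquad c' = 2 \re \big( \tV\, \overline{b} \big) - 2 \eps s \:,
\eeq
with the initial values~$a=1$, $b=m_0$, $c=|m_0|^2-R_0^2$. Consequently,
\beq \label{Delta}
\Delta' = 2 \eps s a \:, \qquad \Delta(x_0)=R_0^2 \:.
\eeq
Let~$G(\cdot,x)$ be the solution of~\eqref{approx} which vanishes at~$x$ and has derivative one there. Its Wronskian with~$\tp$ is constant, and therefore the coefficient~$a=a^s$ is
\beq \label{aform}
a^s(x) = |\tp(x)|^2 - R_0^2\, |G(x_0,x)|^2 - 2 \int_{x_0}^x \eps(t)\, s(t)\, |G(t,x)|^2\, dt \:.
\eeq
Note that~$a^s$ decreases if~$s$ is increased. If~$\tp$ has no zeros, then~$G(t,x) = -\tp(t) \tp(x) \int_t^x \tp^{-2}$, so that all the above quantities are obtained from~$\ty$ by quadratures.

\begin{Lemma} \label{lemmainv}
Suppose that~$s \geq 0$ is absolutely continuous and satisfies
\beq \label{super}
s(x_0) \geq R_0 \:, \qquad s' \geq \eps\, a^s \:.
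\eeq
Then the sets~$D^s(x)$ are invariant for every admissible potential.
\end{Lemma}
\begin{proof}
Assume first that~$s>0$. By~\eqref{Delta} and~\eqref{super} we have~$\Delta \leq s^2$. Let~$\phi$ solve~\eqref{schr} for an admissible~$V$, and set~$h(x)=H^s_x(\phi(x),\phi'(x))$. Using~\eqref{sys} and then~\eqref{square},
\begin{align*}
h' &= -2 \eps s\, |\phi|^2 + 2 \re \Big( (V-\tV)\, \phi\; \overline{(a\phi'-b\phi)} \Big) \\
&\leq -\eps s\, |\phi|^2 + \frac{\eps}{s}\, |a\phi'-b\phi|^2
= \frac{\eps}{s} \Big( ah + (\Delta-s^2)\, |\phi|^2 \Big) \leq \frac{\eps a}{s}\, h \:.
\end{align*}
Thus~$h \exp(-\int \eps a/s)$ is non-increasing, and the inequality~$h \leq 0$ is preserved.

In general, the function~$s+\delta$ with~$\delta>0$ again satisfies~\eqref{super}, because~$a^{s+\delta} \leq a^s$. If~$y(x') \in D^s(x') \subset D^{s+\delta}(x')$, it follows that~$y(x) \in D^{s+\delta}(x)$ for~$x \geq x'$. Now let~$\delta \searrow 0$.
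\end{proof}

Solutions of~\eqref{super} can be found by iteration. We set
\beq \label{iter}
\Phi[s](x) = R_0 + \int_{x_0}^x \eps\, a^s \:, \qquad s_0=0 \:, \qquad s_{n+1} = \max \big( \Phi[s_n], 0 \big) \:.
\eeq

\begin{Lemma} \label{lemmaiter}
The functions~$s_n$ converge uniformly to a function~$s_*$ with~$s_*=\max(\Phi[s_*],0)$, and
\beq \label{order}
s_0 \leq s_2 \leq s_4 \leq \cdots \leq s_* \leq \cdots \leq s_3 \leq s_1 \:.
\eeq
With~$\Gamma = \max_{I \times I} |G|$,
\beq \label{rate}
|s_{n+1}-s_n|(x) \leq \frac{\max_I s_1}{(2n)!} \Big( \sqrt{2}\; \Gamma \int_{x_0}^x \eps \Big)^{2n} \:.
\eeq
The function~$s_*$ and the functions~$s_n$ with odd~$n$ satisfy~\eqref{super}. If~$\Phi[s_*](x)<0$, then the form~$H^{s_*}_x$ is negative semi-definite.
\end{Lemma}
\begin{proof}
By~\eqref{aform}, the map~$s \mapsto \max(\Phi[s],0)$ reverses the order. Applying it repeatedly to~$s_0 \leq s_1$ and~$s_0 \leq s_2$ gives the ordering of the~$s_n$. Moreover,
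\[ |s_{n+1}-s_n|(x) \leq 2 \Gamma^2 \int_{x_0}^x \eps(t) \int_{x_0}^t \eps\, |s_n-s_{n-1}| \; dt \:, \]
which yields~\eqref{rate} by induction, and thus the convergence.

Now let~$s$ be~$s_*$, or~$s_n$ with odd~$n$. In both cases~$s=\max(\Phi[\hat{s}],0)$ for a function~$\hat{s} \leq s$, so that~$a^s \leq a^{\hat{s}}$ and~$s(x_0)=R_0$. Almost everywhere on the set~$\{\Phi[\hat{s}] \geq 0\}$ we have~$s'=\eps a^{\hat{s}} \geq \eps a^s$. Since~$s$ vanishes off this set, the inequality~$(s^2)' \geq 2 \eps s a^s$ holds almost everywhere on~$I$. By~\eqref{Delta}, the discriminant of~$H^s$ satisfies~$\Delta \leq s^2$.

Suppose that~$\Phi[\hat{s}](x)<0$. Then~$\Delta(x) \leq s(x)^2=0$, so~$H^s_x$ is semi-definite. Furthermore, there is~$t<x$ with~$a^s(t) \leq a^{\hat{s}}(t)<0$. Thus~$H^s_t$ takes a negative value, and by monotonicity so does~$H^s_x$. Hence~$H^s_x$ is negative semi-definite. In particular~$\eps a^s \leq 0 = s'$ at~$x$.
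\end{proof}

We now return to~\eqref{anti}, with variable~$\tV$ and~$\eps$. Let~$\psi_1$ and~$\psi_2$ be its solutions with
\beq \label{init}
\psi_1(x_0)=1 \:, \quad \psi_1'(x_0)=m_0+R_0 \:, \qquad \psi_2(x_0)=i \:, \quad \psi_2'(x_0)=i\,(m_0-R_0) \:.
\eeq
From these we form the four functions
\beq \label{pluecker}
\begin{aligned}
\mathfrak{a} &= \im \big( \overline{\psi_1}\, \psi_2 \big) \:, &\qquad \mathfrak{b} &= \frac{1}{2i} \big( \overline{\psi_1}\, \psi_2' - \psi_1'\, \overline{\psi_2} \big) \:, \\
\mathfrak{c} &= \im \big( \overline{\psi_1'}\, \psi_2' \big) \:, & S &= \frac{i}{2} \big( \psi_1 \psi_2' - \psi_1' \psi_2 \big) \:.
\end{aligned}
\eeq
Differentiating with the help of~\eqref{anti}, one finds~$S'=\eps \mathfrak{a}$ and~$S(x_0)=R_0$, so that~$S$ is real. Altogether one obtains the linear system
\beq \label{lin}
\mathfrak{a}' = 2 \re \mathfrak{b} \:, \qquad \mathfrak{b}' = \tV \mathfrak{a} + \mathfrak{c} \:, \qquad \mathfrak{c}' = 2 \re \big( \tV\, \overline{\mathfrak{b}} \big) - 2 \eps S \:, \qquad S' = \eps \mathfrak{a} \:,
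\eeq
with the initial values~$1$, $m_0$, $|m_0|^2-R_0^2$ and~$R_0$. Our main result is the following.

\begin{Thm} \label{thmexact}
For every~$x \in I$ we have~$\Y(x)=D^{s_*}(x)$. This set is given as follows.
\begin{itemize}
\item[{\bf (A)}] If~$S \geq 0$ on~$[x_0,x]$, then, with all coefficients evaluated at~$x$,
\[ \Y(x) = \big\{ q/p \::\: (p,q) \neq 0,\;\; \mathfrak{a}\, |q|^2 - 2 \re ( \overline{\mathfrak{b}}\, q\, \overline{p} ) + \mathfrak{c}\, |p|^2 \leq 0 \big\} \:. \]
If~$\mathfrak{a}(x)>0$, this is the closed disk with center and radius
\beq \label{mR}
m = \mathfrak{b}/\mathfrak{a} \:, \qquad R = S/\mathfrak{a} \:.
\eeq
If~$\mathfrak{a}(x) \leq 0$, it contains~$\infty$.
\item[{\bf (B)}] If~$S$ is negative somewhere on~$[x_0,x]$, then~$\Y(x)=\hat{\C}$.
\end{itemize}
\end{Thm}
\begin{proof}
We write~$H=H^{s_*}$ and~$S_*=\Phi[s_*]$. The coefficients of~$H$ together with~$S_*$ solve the system~\eqref{lin} with~$S$ replaced by~$\max(S,0)$ in the third equation, and they have the same initial values. Both systems have unique solutions. Hence~$S \geq 0$ on~$[x_0,x]$ if and only if~$S_* \geq 0$ on~$[x_0,x]$, and in this case
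\beq \label{same}
(a,b,c,S_*) = (\mathfrak{a},\mathfrak{b},\mathfrak{c},S) \qquad \text{and} \qquad \Delta=S^2 \qquad \text{on~$[x_0,x]$} \:,
\eeq
where we used~\eqref{Delta}. So in case~(A), the set~$D^{s_*}(x)$ has the stated form. In case~(B) there is~$t \leq x$ with~$S_*(t)<0$. Then~$H_t$ is negative semi-definite by Lemma~\ref{lemmaiter}, and so is~$H_x$ by monotonicity. Thus~$D^{s_*}(x)=\hat{\C}$.

The inclusion~$\Y(x) \subset D^{s_*}(x)$ follows from Lemmas~\ref{lemmainv} and~\ref{lemmaiter}. For the converse, take a point of~$D^{s_*}(x)$ and a solution~$\chi$ of~\eqref{approx} for which~$\chi'/\chi$ takes this value at~$x$. The function~$h(t)=H_t(\chi(t),\chi'(t))$ is continuous, and~$h(x) \leq 0$. If~$h(x_0) \leq 0$, then~$\chi'/\chi$ starts in the initial disk, and we can take~$V=\tV$.

Otherwise, let~$x' \in (x_0,x]$ be the first zero of~$h$. For~$t<x'$ the form~$H_t$ takes a positive value, so that~$S_*(t) \geq 0$ by Lemma~\ref{lemmaiter}. Thus~\eqref{same} holds on~$[x_0,x']$. Multiplying out and comparing with~\eqref{pluecker} shows that on this interval
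\beq \label{factor}
H(p,q) = \im \Big( \overline{(\psi_1 q - \psi_1' p)}\: (\psi_2 q - \psi_2' p) \Big) \:.
\eeq
Since~$h(x')=0$, the two numbers~$(\psi_j \chi'-\psi_j' \chi)(x')$ are linearly dependent over~$\R$. Hence a non-trivial real linear combination~$\psi$ of~$\psi_1$ and~$\psi_2$ satisfies~$\psi \chi'-\psi' \chi=0$ at~$x'$. It is a non-trivial solution of~\eqref{anti}, so~$\psi$ and~$\psi'$ have no common zero, and~$\psi'/\psi=\chi'/\chi$ at~$x'$. By~\eqref{init},
\[ \frac{\psi'}{\psi}(x_0) = m_0 + R_0\: \frac{\overline{\psi(x_0)}}{\psi(x_0)} \]
lies in the initial disk. We define~$V$ by~\eqref{worst} on~$[x_0,x']$ and set~$V=\tV$ on~$(x',x_1]$. This potential is admissible. The function which equals~$\psi'/\psi$ up to~$x'$ and~$\chi'/\chi$ afterwards solves~\eqref{ric} and takes the given value at~$x$.
\end{proof}

If~$\tV$ and~$m_0$ are real, then~$\psi_1$ and~$-i\psi_2$ are real solutions of~\eqref{schr} for the potentials~$\tV \pm \eps$, and their logarithmic derivatives are~$m \pm R$. The theorem is therefore an extension of Sturm's comparison theorem to complex potentials. We also note that optimality does not depend on the use of rough potentials. If~$\mathfrak{a}>0$ on~$[x_0,x]$, then no non-trivial real combination of~$\psi_1$ and~$\psi_2$ has a zero. By~\eqref{factor}, every boundary point of~$\Y(x)$ is then attained by a potential~\eqref{worst} which is as regular as~$\tV$ and~$\eps$.

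In general, \eqref{anti} cannot be solved in closed form. The next theorem shows that this is not necessary.

\begin{Thm} \label{thmnested}
Let~$D_n=D^{s_n}$ be the sets defined by~\eqref{Hdef}, \eqref{Ddef} and~\eqref{iter}. For odd~$n$ they are invariant on~$I$ for every admissible potential. Moreover, for all~$x \in I$,
\[ D_0 \subset D_2 \subset D_4 \subset \cdots \subset \Y \subset \cdots \subset D_3 \subset D_1 \qquad \text{and} \qquad \bigcap_{n \text{ odd}} D_n = \Y \:. \]
\end{Thm}
\begin{proof}
The invariance follows from Lemmas~\ref{lemmainv} and~\ref{lemmaiter}. The inclusions follow from~\eqref{order} and Theorem~\ref{thmexact}. The last identity holds because~$H^{s_n}_x \to H^{s_*}_x$.
\end{proof}

In practice one computes~$D_1$, or~$D_3$ if more precision is needed. The even sets show how much can still be gained, and by~\eqref{rate} the gap closes factorially fast. There is no sign to be checked and no need to modify the approximate solution.

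It remains to relate these results to the earlier ones. The next proposition shows that the sufficient condition of~\cite[Lemma~3.1]{FS1} is also necessary, and that every invariant family of disks is a family of error regions.

\begin{Prp} \label{prpall}
Let~$m$ and~$R>0$ be absolutely continuous on~$I$, and set
\[ \hat{V} = m'+m^2+R^2 \:, \qquad \hat{\eps} = R'+2R \re m \:. \]
The disks~$|y-m| \leq R$ are invariant for~$V$ if and only if~$|V-\hat{V}| \leq \hat{\eps}$. In this case they are the error regions for the data~$\hat{V}$, $\hat{\eps}$, $m(x_0)$, $R(x_0)$.
\end{Prp}
\begin{proof}
Let~$x<x_1$ be a Lebesgue point of~$V$ at which~$m$ and~$R$ are differentiable. For the solution with~$y(x)=m+Re^{i\varphi}$, we obtain at~$x$
\[ \big( |y-m|-R \big)' = \re \big( e^{-i\varphi} (V-\hat{V}) \big) - \hat{\eps} \:. \]
Invariance forces this to be non-positive for every~$\varphi$, whence~$|V-\hat{V}| \leq \hat{\eps}$.

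Conversely, this inequality implies~$\hat{\eps} \geq 0$. The functions
\[ \mathfrak{a} = \exp \Big( 2 \int_{x_0}^x \re m \Big) \:, \qquad \mathfrak{b} = \mathfrak{a} m \:, \qquad \mathfrak{c} = \mathfrak{a}\, (|m|^2-R^2) \:, \qquad S = \mathfrak{a} R \]
solve~\eqref{lin} for the data~$\hat{V}$ and~$\hat{\eps}$. By Theorem~\ref{thmexact} the disks are the sets~$\Y(x)=D^{s_*}(x)$, which are invariant.
\end{proof}

Thus the disks of~\cite[Theorem~3.3]{FS1} are the error regions for special data, for which the equations reduce to a single integration. There~$\hat{\eps}=|\re(V-\hat{V})|+|\im(V-\hat{V})|$, and our disks for the same~$\hat{V}$ and~$\eps=|V-\hat{V}|$ are contained in them.

We also see that the sign condition cannot be dropped within the earlier ansatz. Write~$m=\alpha+i\beta$, and consider the standard choice in~\cite{FS1, FS2}, where~$W=R^2-\beta^2$ equals~$\re V-\alpha^2-\alpha'$. Then the determinator is
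\[ 2 \alpha W + \frac{W'}{2} + \beta \im V = R\, \hat{\eps} + \beta \im (V-\hat{V}) \:. \]
Wherever~$W>0$, we have~$R>|\beta|$, and invariance forces this expression to be non-negative.

\section{Explicit Two-Sided Error Estimates} \label{secexpl}
From now on we assume that~$\ty$ is finite on~$I$ and that~$R_0=0$. Thus the exact and the approximate solution have the same initial value. The worst-case error is
\[ E(x) = \sup_{y \in \Y(x)} |y-\ty(x)| \:. \]
We introduce the functions
\beq \label{rho}
\sigma = |\tp|^2 \:, \qquad \rho(t) = \int_{x_0}^t \eps \sigma \:, \qquad r = \frac{\rho}{\sigma} \:.
\eeq
The function~$r$ is the error predicted by linearizing~\eqref{ric} at~$\ty$. For fixed~$x$ we set~$\eta(t) = \int_t^x \tp^{-2}$ and~$g = \tp^2 \eta$, as well as
\beq \label{Lam}
M = 2 \int_{x_0}^x \rho\, \eta\, d\rho \:, \qquad \Lambda^2 = 2 \int_{x_0}^x \rho\, |\eta|^2\, d\rho = 2 \int_{x_0}^x \eps\, r\, |g|^2 \:,
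\eeq
where~$d\rho=\eps\sigma\, dt$. It is convenient to measure the error by~$Z=\tp(x)^2\, (y-\ty(x))$. The first invariant disk then has a closed form.

\begin{Thm} \label{thmfirst}
The invariant set~$D_1(x)$ consists of all~$y \in \C$ with
\beq \label{first}
(1-\Lambda^2)\, |Z|^2 + 2 \re (MZ) \leq \rho(x)^2 \:,
\eeq
together with~$\infty$ if~$\Lambda \geq 1$. If~$\Lambda<1$, it is a disk of radius at most~$r(x)/(1-\Lambda^2)$, and
\beq \label{ELam}
E(x) \leq \frac{r(x)}{1-\Lambda} \:.
\eeq
\end{Thm}
\begin{proof}
By~\eqref{aform} and~\eqref{iter} we have~$s_1=\rho$. The solution in~\eqref{Hdef} is~$\chi=\tp\, (p_1-q_1 \eta)$ with~$p_1=p/\tp(x)$ and~$q_1=\tp(x)\,(q-\ty(x)\, p)$. Hence
\[ H^{s_1}_x(p,q) = |q_1|^2 - 2 \int_{x_0}^x \rho\, |p_1-q_1 \eta|^2\, d\rho \:. \]
Since~$Z=q_1/p_1$, this gives~\eqref{first}. The Cauchy--Schwarz inequality yields~$|M| \leq \rho(x) \Lambda$. If~$\Lambda<1$, completing the square in~\eqref{first} gives
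\[ \Big| Z + \frac{\overline{M}}{1-\Lambda^2} \Big|^2 \leq \frac{\rho(x)^2\, (1-\Lambda^2) + |M|^2}{(1-\Lambda^2)^2} \leq \frac{\rho(x)^2}{(1-\Lambda^2)^2} \:, \]
and both claims follow.
\end{proof}

The next theorem shows that the optimal radius is at least~$r$. So the radius of~$D_1$ is optimal up to the factor~$(1-\Lambda^2)^{-1}$. On long intervals, however, $\Lambda$ can exceed one although the error stays small. The quantity which governs the error on every scale is
\beq \label{Bdef}
\boxed{ \quad B = \sup_{x_0 \leq t \leq x} \Big( \rho(t) \int_t^x |\eta|^2\, d\rho \Big)^{\frac{1}{2}} \:. \quad }
\eeq
To prove this, we use the Birman--Schwinger type operator
\[ (Kw)(t) = \int_{x_0}^x \eta \big( \max(t,t') \big)\, w(t')\, d\rho(t') \qquad \text{on~$L^2([x_0,x],d\rho)$} \:, \]
whose norm we denote by~$\nu$.

\begin{Thm} \label{thmtwo}
The error~$E(x)$ is finite if and only if~$\nu<1$. In this case~$\Y(x)$ is a disk whose radius~$R$ satisfies
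\beq \label{two}
r(x) \leq R \leq E(x) \leq \frac{r(x)}{1-\nu} \:.
\eeq
Moreover, $B \leq \nu \leq \min(4B,\Lambda)$. Consequently,
\[ r(x) \leq E(x) \leq \frac{r(x)}{1-4B} \quad \text{if~$B<\tfrac{1}{4}$} \:, \qquad E(x)=\infty \quad \text{if~$B \geq 1$} \:. \]
Neither of the thresholds~$\frac{1}{4}$ and~$1$ can be improved.
\end{Thm}

The two thresholds are those of Hille's criterion for real potentials~\cite{Hille}. That~$\nu$ is comparable to~$B$ is known~\cite{MV, AJPR}, and the upper bound rests on the weighted Hardy inequality~\cite{Muck}; we include the short proof. The criterion~$\nu<1$ is a continuous version of the fact that the structured singular value of a complex symmetric matrix equals its norm~\cite{YK}.

\begin{proof}
The admissible potentials are~$V=\tV+v\, \eps\sigma/\tp^2$ with~$|v| \leq 1$. Setting~$\phi=\tp f$, the equation~\eqref{schr} with the condition~$y(x_0)=\ty(x_0)$ becomes
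\beq \label{feq}
\tp(t)^2 f'(t) = \int_{x_0}^t v f\, d\rho \:, \qquad \text{or equivalently} \qquad f + K(vf) = f(x) \quad \text{on~$[x_0,x]$} \:.
\eeq

Suppose that~$\nu<1$. If~$f(x)=0$, then~$f=0$ in~$L^2(d\rho)$, and thus~$f \equiv 0$ by~\eqref{feq}. Hence~$\infty \notin \Y(x)$, and~$\Y(x)$ is a disk by Theorem~\ref{thmexact}. The Neumann series gives
\beq \label{neumann}
Z = \frac{1}{f(x)} \int_{x_0}^x vf\, d\rho = \sum_{n=0}^\infty (-1)^n \int_{x_0}^x v\, (Kv)^n 1\; d\rho \:.
\eeq
The $n$-th term is bounded by~$\rho(x)\, \nu^n$, which proves the last inequality in~\eqref{two}. For constant~$v$ with~$|v| \leq 1$, the number~$Z$ depends holomorphically on~$v$, has derivative~$\rho(x)$ at~$v=0$, and lies in a disk of radius~$\sigma(x) R$. Cauchy's estimate gives~$r(x) \leq R$. The inequality~$R \leq E(x)$ is clear.

Suppose that~$\nu \geq 1$. The map~$w \mapsto \overline{Kw}$ is compact and has norm~$\nu$. It is symmetric for the real scalar product~$\re \int w_1 \overline{w_2}\, d\rho$, so it has~$\nu$ or~$-\nu$ as an eigenvalue. Multiplying the eigenvector by~$i$ if necessary, we find~$w \neq 0$ with~$Kw=\nu \overline{w}$. We set~$f=Kw$, which is a continuous function with~$f(x)=0$. We also set~$v=-w/(\nu \overline{w})$ where~$w \neq 0$, and~$v=0$ elsewhere. Then~$|v| \leq 1$ and~$vf=-w$ in~$L^2(d\rho)$. Thus~$f$ is a non-trivial solution of~\eqref{feq}, and~$y(x)=\infty$.

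We next estimate~$\nu$. The Hilbert--Schmidt norm of~$K$ is~$\Lambda$. The characteristic function of~$[x_0,t]$ is mapped to a function which equals~$\rho(t)\, \eta$ on~$[t,x]$, and this gives~$\nu \geq B$. For the upper bound, note that~$K$ is the sum of~$(K_+w)(t)=\eta(t) \int_{x_0}^t w\, d\rho$ and its transpose. With~$N(t)=\int_t^x |\eta|^2\, d\rho$ we have~$\rho N \leq B^2$, and therefore
\[ \Big| \int_{x_0}^t w\, d\rho \Big|^2 \leq 2 \sqrt{\rho(t)} \int_{x_0}^t |w|^2 \sqrt{\rho}\: d\rho \:, \qquad \int_t^x |\eta|^2 \sqrt{\rho}\: d\rho \leq 2B \sqrt{N(t)} \leq \frac{2B^2}{\sqrt{\rho(t)}} \:. \]
By Fubini's theorem~$\|K_+\| \leq 2B$, so that~$\nu \leq 4B$. The thresholds are treated in the two examples below.
\end{proof}

\begin{Example} {\bf (the threshold~$\frac{1}{4}$)}
Let~$\ty=0$ on~$[0,1]$ and~$x=1$. Let~$\eps=\gamma\, (1-t)^{-2}$ on~$[0,1-\delta]$ and~$\eps=0$ elsewhere. Then~$\eta=1-t$ and~$B \leq \gamma$. For~$\gamma>\frac{1}{4}$ the Euler equation~$\phi''=-\gamma\,(1-t)^{-2} \phi$ is oscillatory. So for small~$\delta$, the solution for~$V=-\eps$ with~$\phi(0)=1$, $\phi'(0)=0$ has a zero in~$(0,1)$. Let~$\lambda \in (0,1]$ be the smallest number for which the solution for~$V=-\lambda\eps$ has a zero in~$[0,1]$. This solution is non-negative and its zeros are simple, so it vanishes at~$x=1$. Hence~$E(1)=\infty$. \hfill $\Diamond$
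\end{Example}

\begin{Example} {\bf (the threshold~$1$)}
Let~$\ty=i$ on~$[0,\pi]$ and~$x=\pi$, so that~$\sigma=1$ and~$|\eta|=\sin t$. For large~$n$, let~$\eps=n^3$ on~$[0,n^{-2}]$, let~$\eps=n$ on~$[\frac{\pi}{2},\frac{\pi}{2}+n^{-2}]$, and let~$\eps=0$ elsewhere. Write~$K$ as a block matrix with respect to these two intervals. The diagonal blocks have norm at most~$1/n$. The off-diagonal blocks have rank one, and their norm lies between~$\cos(n^{-2})$ and~$B$. Hence~$\nu/B \to 1$ as~$n \to \infty$. Multiplying~$\eps$ by a constant, we obtain examples with~$\nu<1$ and~$B$ arbitrarily close to one. \hfill $\Diamond$
\end{Example}

Integrating the bound~\eqref{ELam} would give an estimate for the wave function, but cancellations due to oscillations would be lost. The next theorem keeps them. Its right side is the familiar bound for the logarithm of a regularized determinant.

\begin{Thm} \label{thmwave}
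Let~$V$ be admissible, and let~$\phi$ be the solution of~\eqref{schr} with the same initial values as~$\tp$. If~$\Lambda<1$, then
\[ \phi(x) = \tp(x)\, \exp \Big( \int_{x_0}^x (V-\tV)\, g + \vartheta \Big) \qquad \text{with} \qquad |\vartheta| \leq -\log(1-\Lambda)-\Lambda \:. \]
\end{Thm}
\begin{proof}
With~$f=\phi/\tp$ we set~$F=f+\eta\, \tp^2 f'$. Then
\[ F(x_0)=1 \:, \qquad F(x)=f(x) \:, \qquad F'=(V-\tV)\, g f \:. \]
Fix~$t$, and consider the potential which equals~$V$ up to~$t$ and~$\tV$ afterwards. For this potential, the quotient~$\phi/\tp$ takes the value~$F(t)$ at~$x$, and~$Z=\tp(t)^2 f'(t)/F(t)$. We apply~\eqref{ELam} with~$\eps$ set to zero on~$(t,x]$. This gives~$F(t) \neq 0$ and
\[ \Big| \frac{f(t)}{F(t)}-1 \Big| = |\eta(t)\, Z| \leq \frac{|\eta(t)|\, \rho(t)}{1-\Lambda_t} \:, \qquad \text{where} \quad \Lambda_t^2 = 2 \int_{x_0}^t \rho\, |\eta|^2\, d\rho \:. \]
It follows that
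\[ \Big| \frac{F'}{F} - (V-\tV)\, g \Big| \leq \frac{\eps\, \sigma\, |\eta|^2 \rho}{1-\Lambda_t} = \frac{(\Lambda_t^2)'}{2\,(1-\Lambda_t)} \:, \]
and integration over~$[x_0,x]$ gives the result.
\end{proof}

Theorem~\ref{thmwave} is only an enclosure. We do not determine the exact set of values of~$\phi(x)$.

\section{Error Estimates for Real Potentials} \label{secreal}
In this section~$\tV$ is real, $R_0=0$ and~$\im m_0>0$. Let~$\Y_\R(x)$ and~$E_\R(x)$ be the error region and the worst-case error when only real admissible potentials are allowed. For a real potential, $\im(\overline{\phi}\phi')$ is a positive constant. Hence~$\phi$ has no zeros, and its argument is strictly increasing.

The set~$\Y_\R(x)$ need not be a disk. For example, if~$\tV=0$, $\eps=1$ and~$x_0=0$, then~$y(x)-\ty(x)=\int_0^x V+O(x^2)$, so that for small~$x$ the region is close to a line segment. Nevertheless it can be described exactly. The role of~\eqref{anti} is taken by
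\beq \label{bang}
\psi'' = \big( \tV + \lambda\, \eps \sgn \re (\psi^2) \big)\, \psi \:, \qquad \psi(x_0)=e^{i\gamma} \:, \quad \psi'(x_0)=m_0\, e^{i\gamma} \:.
\eeq
This problem has a unique solution~$\psi_{\lambda,\gamma}$. It is obtained by using the two potentials~$\tV \pm \lambda\eps$ alternately, switching whenever~$\arg \psi$ passes an odd multiple of~$\frac{\pi}{4}$.

\begin{Thm} \label{thmreal}
For every~$x \in I$,
\[ \Y_\R(x) = \big\{ \psi_{\lambda,\gamma}'(x)/\psi_{\lambda,\gamma}(x) \::\: 0 \leq \lambda \leq 1,\; 0 \leq \gamma<\pi \big\} \:. \]
If~$\nu<1$, then
\[ \Big( \frac{2}{\pi} - \frac{\nu^2}{1-\nu^2} \Big)\, r(x) \leq E_\R(x) \leq \frac{r(x)}{1-\nu} \:. \]
\end{Thm}
\begin{proof}
The first part is an instance of Pontryagin's maximum principle, which we prove directly. The potentials in~\eqref{bang} are real and admissible, which gives one inclusion. For the other, let~$P(v)$ be the value~$y(x)$ for the potential~$\tV+v\eps$, where~$v \in L^\infty([x_0,x],\R)$. The map~$P$ is continuously differentiable, with
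\[ DP(v)\, w = \phi(x)^{-2} \int_{x_0}^x w\, \eps\, \phi^2 \:. \]
It is also sequentially weak-$*$ continuous, as one sees by applying the Arzel\`a--Ascoli theorem to the integrated form of~\eqref{schr}. Given~$y_1 \in \Y_\R(x)$, we can therefore choose~$v \in P^{-1}(y_1)$ of minimal norm~$\lambda \leq 1$. We may assume that~$\lambda>0$.

The convex set~$C=\{ DP(v)(w-v) : \|w\| \leq \lambda \} \subset \C$ contains the origin. Suppose that the origin is an interior point. Then~$DP(v)$ is onto, and for small~$\delta>0$ there is~$w$ with~$\|w\| \leq \lambda$ and~$DP(v)(w-v)=\delta\, DP(v)\, v$. The function~$w_1=w/(1+\delta)$ satisfies~$\|w_1\|<\lambda$ and~$DP(v)(w_1-v)=0$. By the implicit function theorem, $P^{-1}(y_1)$ contains a curve~$v+\tau (w_1-v)+o(\tau)$. For small~$\tau>0$ its norm is less than~$\lambda$, a contradiction.

Hence~$C$ has a supporting line at the origin. This means that for some~$\gamma \in [0,\pi)$,
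\[ \int_{x_0}^x (w-v)\, \eps \re \big( e^{2i\gamma} \phi^2 \big) \leq 0 \qquad \text{whenever~$\|w\| \leq \lambda$} \:, \]
where~$\phi(x_0)=1$. The function~$\re(e^{2i\gamma}\phi^2)$ has only finitely many zeros, so~$v\eps=\lambda\eps \sgn \re(e^{2i\gamma}\phi^2)$ almost everywhere. Thus~$e^{i\gamma}\phi=\psi_{\lambda,\gamma}$.

In the second part, the upper bound follows from~\eqref{two}. Let~$Z_\pm$ be the errors for the potentials~$\tV \pm \eps \sgn \re(e^{2i\gamma}\tp^2)$. In the difference of the two series~\eqref{neumann}, the terms with odd~$n$ cancel. Therefore
\[ \sigma(x)\, E_\R(x) \geq \frac{|Z_+-Z_-|}{2} \geq \int_{x_0}^x \eps\, \big| \re (e^{2i\gamma}\tp^2) \big| - \rho(x)\, \frac{\nu^2}{1-\nu^2} \:. \]
The mean of the last integral over~$\gamma$ is~$2\rho(x)/\pi$.
\end{proof}

So for small defects, knowing that the potential is real improves the worst-case error at most by the factor~$\pi/2$ to leading order.

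\section{Error Estimates for WKB Solutions and Examples} \label{secwkb}
Let~$k$ be a complex function without zeros whose derivative is absolutely continuous. The corresponding WKB solution and approximate potential are
\[ \ty = k-\frac{k'}{2k} \:, \qquad \tV = k^2 + \frac{3\,k'^2}{4k^2} - \frac{k''}{2k} \:. \]
The usual choice is~$k^2=V$, but this is not required. We set~$\eps=|V-\tV|$ and
\[ \Omega = \int_{x_0}^x \frac{\eps}{|k|} \:, \qquad A = \sup_{x_0 \leq t \leq t' \leq x} \exp \Big( -2 \re \int_t^{t'} k \Big) \geq 1 \:. \]
Thus~$\Omega$ is the variation of Olver's error-control function, and~$A=1$ if~$\re k \geq 0$.

\begin{Thm} \label{thmwkb}
Let~$\phi$ be the solution of~\eqref{schr} with the same initial values as~$\tp$. If~$A\Omega<1$, then at the point~$x$,
\[ |y-\ty| \leq |k|\: \frac{A\Omega}{1-A\Omega} \:, \qquad \phi = \tp\, e^{\vartheta} \quad \text{with} \quad |\vartheta| \leq -\log(1-A\Omega) \:. \]
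Both bounds are sharp. More precisely, for each~$\omega \in (0,1)$ there is a sequence of examples with~$k^2=V$, $A=1$ and~$\Omega \to \omega$ for which both become equalities in the limit.
\end{Thm}
\begin{proof}
With~$\theta(t)=\int_{x_0}^t k$ we have~$\tp^2=k(x_0)\, e^{2\theta}/k$, and thus
\[ g(t) = \frac{1-e^{2\theta(t)-2\theta(x)}}{2k(t)} \:, \qquad r(x) = |k(x)| \int_{x_0}^x \frac{\eps}{|k|}\: \big| e^{2\theta-2\theta(x)} \big| \:. \]
Hence~$\int \eps |g| \leq A\Omega$ and~$r(x) \leq |k(x)|\, A\Omega$. For~$t \leq t' \leq x$,
\[ \big| \tp(t)\, \tp(t')\, \eta(t') \big| = \frac{\big| e^{\theta(t)-\theta(t')} - e^{\theta(t)+\theta(t')-2\theta(x)} \big|}{2\, |k(t)\, k(t')|^{1/2}} \leq \frac{A}{|k(t)\, k(t')|^{1/2}} \:. \]
Squaring and integrating against~$2\eps(t) \eps(t')$ over~$t \leq t'$ gives~$\Lambda \leq A\Omega$. The two estimates now follow from~\eqref{ELam} and Theorem~\ref{thmwave}.

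To prove sharpness, we choose on~$[0,\frac{\pi}{2}]$
\[ k(t) = i + \frac{\omega}{\delta}\, \max(\delta-t,0)^2 \:, \qquad V=k^2 \:, \qquad x=\frac{\pi}{2} \:, \]
and let~$\delta \searrow 0$. Then~$\re k \geq 0$, $V \to -1$ uniformly, $\Omega \to \omega$ and~$\ty(0) \to i\,(1-\omega)$. Therefore~$\phi \to \cos t + i\,(1-\omega) \sin t$ in~$C^1$, whereas~$\ty(x)=i$ and~$\tp(x) \to i$. We conclude that
\[ y(x)-\ty(x) \longrightarrow \frac{i\,\omega}{1-\omega} \:, \qquad \frac{\phi(x)}{\tp(x)} \longrightarrow 1-\omega \:. \qedhere \]
\end{proof}

Taking~$\omega=1$ in this example shows that the range~$\Omega<1$ cannot be enlarged. For comparison, if~$\re k \geq 0$, Olver's estimates~\cite[Chapter~6]{O2} bound~$|f-1|$ and~$|f'/k|$ by~$e^\Omega-1$, where~$f=\phi/\tp$. They give
\[ |y-\ty| \leq |k|\: \frac{e^\Omega-1}{2-e^\Omega} \:, \qquad |f| \geq 2-e^\Omega \qquad \text{for~$\Omega<\log 2$} \:. \]
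Theorem~\ref{thmwkb} replaces~$e^\Omega-1$ by~$\Omega$ in these two inequalities. It does not supersede Olver's upper bound for~$|f-1|$, which holds for all~$\Omega$. In contrast to the semiclassical estimates in~\cite[Section~4]{FS2}, it involves no third derivative of~$V$ and no restriction on the argument of~$\sqrt{V}$.

Our last example allows for turning points. It applies in particular to approximate solutions obtained by gluing WKB and Airy functions, where~$\tV$ has jumps.

\begin{Example} {\bf (approximate potentials with~$\im \tV \geq 0$)}
Let~$\ty$ be any approximate solution with~$\im \tV \geq 0$ and~$\im \ty(x_0)>0$. We set~$\tilde{\beta}=\im \ty$ and~$\Omega(t)=\int_{x_0}^t \eps/\tilde{\beta}$. Since~$(\sigma\tilde{\beta})'=\sigma \im \tV \geq 0$, the function~$\tilde{\beta}$ is positive and~$r \leq \tilde{\beta}\, \Omega$. The function~$\chi=\tp\eta$ solves~\eqref{approx} and vanishes at~$x$, so that
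\[ \im (\overline{\chi}\chi')(t) = -\int_t^x |\chi|^2 \im \tV \leq 0 \:. \]
Wherever~$g \neq 0$ we have~$1/g=\ty-\chi'/\chi$, and hence~$|g| \leq 1/\tilde{\beta}$. By~\eqref{Lam}, $\Lambda \leq \Omega(x)$. Theorem~\ref{thmfirst} thus gives
\[ |y-\ty| \leq \tilde{\beta}\: \frac{\Omega}{1-\Omega} \qquad \text{as long as~$\Omega<1$} \:. \]
No assumption is made on~$\re V$ or on the sign of~$\im V$. \hfill $\Diamond$
\end{Example}

\begin{thebibliography}{99}

\bibitem{AJPR} A.B.\ Aleksandrov, S.\ Janson, V.V.\ Peller, R.\ Rochberg, {\em An interesting class of operators with unusual Schatten--von Neumann behavior}, arXiv:math/0103028.

\bibitem{FKSY} F.\ Finster, N.\ Kamran, J.\ Smoller, S.-T.\ Yau, {\em Decay of solutions of the wave equation in the Kerr geometry}, arXiv:gr-qc/0504047, Comm.\ Math.\ Phys.\ {\bf 264} (2006).

\bibitem{FSch} F.\ Finster, H.\ Schmid, {\em Spectral estimates and non-selfadjoint perturbations of spheroidal wave operators}, arXiv:math-ph/0405010, J.\ Reine Angew.\ Math.\ {\bf 601} (2006).

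\bibitem{FS1} F.\ Finster, J.\ Smoller, {\em Error estimates for approximate solutions of the Riccati equation with real or complex potentials}, arXiv:0807.4406, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 197} (2010).

\bibitem{FS2} F.\ Finster, J.\ Smoller, {\em Refined error estimates for the Riccati equation with applications to the angular Teukolsky equation}, arXiv:1307.6470, Methods Appl.\ Anal.\ {\bf 22} (2015).

\bibitem{GH} I.\ Gargantini, P.\ Henrici, {\em Circular arithmetic and the determination of polynomial zeros}, Numer.\ Math.\ {\bf 18} (1972).

\bibitem{Hille} E.\ Hille, {\em Non-oscillation theorems}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 64} (1948).

\bibitem{MV} V.G.\ Maz'ya, I.E.\ Verbitsky, {\em Boundedness and compactness criteria for the one-dimensional Schr\"odinger operator}, in: Function Spaces, Interpolation Theory and Related Topics, de Gruyter (2002).

\bibitem{Muck} B.\ Muckenhoupt, {\em Hardy's inequality with weights}, Studia Math.\ {\bf 44} (1972).

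\bibitem{O1} F.W.J.\ Olver, {\em Error bounds for the Liouville--Green (or WKB) approximation}, Proc.\ Cambridge Philos.\ Soc.\ {\bf 57} (1961).

\bibitem{O2} F.W.J.\ Olver, {\em Asymptotics and Special Functions}, Academic Press (1974).

\bibitem{PGP} E.\ Prodan, S.R.\ Garcia, M.\ Putinar, {\em Norm estimates of complex symmetric operators applied to quantum systems}, J.\ Phys.\ A {\bf 39} (2006).

\bibitem{PS} A.\ Pushnitski, F.\ \v{S}tampach, {\em Schr\"odinger operators on the half-line with integrable complex potentials}, arXiv:2601.05112.

\bibitem{Smith} D.R.\ Smith, {\em Liouville--Green approximations via the Riccati transformation}, J.\ Math.\ Anal.\ Appl.\ {\bf 116} (1986).

\bibitem{Taylor} J.G.\ Taylor, {\em Improved error bounds for the Liouville--Green (or WKB) approximation}, J.\ Math.\ Anal.\ Appl.\ {\bf 85} (1982).

\bibitem{YK} S.\ Yamamoto, H.\ Kimura, {\em On structured singular values of reciprocal matrices}, Systems Control Lett.\ {\bf 26} (1995).

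\end{thebibliography}

\end{document}
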